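\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{support}

\begin{document}

\title[The critical exponent for prescribed growth]
{Weak Type $(1,1)$ Maximal Averages Along Sequences of Prescribed Growth:\\ The Critical Exponent}
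\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A strictly increasing sequence $(n_\nu)$ of positive integers determines the maximal operator
\[
Mf(x)=\sup_N N^{-1}\Big|\sum_{\nu=1}^N f(x+n_\nu)\Big|,\qquad f\in\ell^1(\Z).
\]
Christ \cite{christ} found, for each integer $m\ge2$, a sequence with $n_\nu\asymp\nu^m$ for which $M$ is of weak type $(1,1)$. We ask which other orders of growth can be prescribed. We show that $n_\nu\sim\exp((\log\nu)^a)$ is attainable for all $1<a<2$, and that the exponent $2$ is sharp for sequences whose terms are not abnormally close together.

\begin{notation}
We write $n_\nu\sim c_\nu$ if $n_\nu/c_\nu\to1$, and $n_\nu\asymp c_\nu$ if this ratio stays between two positive constants. A sequence is \emph{separated} if, for some $C$, $n_{\nu+1}-n_\nu\ge\nu^{-C}n_\nu$ for all large $\nu$. Every sequence of polynomial growth is separated. The least nonnegative residue of $x$ modulo $N$ is $[x]_N$.
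\end{notation}

\begin{theorem}\label{thm:main}
Let $\eps>0$. Suppose that for large $t$ the function $\Phi$ is convex and continuously differentiable, and satisfies
\begin{equation}\label{eq:hyp}
\Phi(t)\ge t^{1+\eps},\qquad t\Phi'(t)\le(\log t)^{1-\eps}\,\Phi(t).
\end{equation}
Then there is a sequence of positive integers with
\[
n_\nu\sim\Phi(\nu),\qquad n_{\nu+1}-n_\nu\ge\nu^{-1-o(1)}n_\nu,
\]
whose maximal operator is of weak type $(1,1)$. Moreover, if $T$ preserves a probability measure and $f\in L^1$, then $N^{-1}\sum_{\nu\le N}f(T^{n_\nu}x)$ converges almost everywhere to the same limit as the Birkhoff averages.
\end{theorem}

In particular $n_\nu\sim\nu^m$ is attainable for every real $m>1$. An elementary example shows that $1-\eps$ cannot be replaced by $1+\eps$ in \eqref{eq:hyp}.

\begin{proposition}\label{prop:fail}
If $t\Phi'(t)/(\Phi(t)\log t)\to\infty$, then no separated sequence with $n_\nu\asymp\Phi(\nu)$ has a maximal operator of weak type $(1,1)$.
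\end{proposition}

\begin{corollary}
Let $a>1$, $a\ne2$. There is a separated sequence with $n_\nu\asymp\exp((\log\nu)^a)$ whose maximal operator is of weak type $(1,1)$ if and only if $a<2$.
\end{corollary}

We do not settle the case $a=2$, nor whether separation is needed in Proposition~\ref{prop:fail}. Our sequences are random, and nothing is claimed about $\lfloor\Phi(\nu)\rfloor$ itself.

Bourgain \cite{bourgain1,bourgain2} treated polynomials, and random sequences of intermediate growth, in $L^p$ for $p>1$. The weak type $(1,1)$ inequality fails for the squares \cite{bm}. It holds for a sequence of Buczolich \cite{buc} whose gaps tend to infinity, and for $\lfloor\nu^c\rfloor$ with $c$ near $1$ \cite{uz}, indeed for $1<c<7/6$ \cite{ks}. LaVictoire \cite{lav} proved it for random sequences of subquadratic growth, and Burstein, Catani and Krause \cite{bck} have reached quadratic growth. For other groups see \cite{lpr}. Daskalakis, Mirek and Wierdl \cite{dmw} proved the pointwise ergodic theorem along $\lfloor\exp((\log\nu)^a)\rfloor$ for $1<a<8/7$ and $p>1$. They raise the question of $p=1$, for which they cite \cite{christ} as the result to be surpassed.

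Rapid growth alone is a different matter, since block sequences of the kind introduced by Bellow and Losert \cite{bl} can achieve it by occasional large jumps. Here the size of every term is prescribed. For $1<a<2$ our sequences satisfy $n_{2\nu}/n_\nu\to\infty$, and we know of no earlier weak type $(1,1)$ example with this property.

The method of \cite{christ} requires a measure on about $2^k$ points whose Fourier transform is within $O(2^{-k/2})$ of that of a smooth measure. Weil's bound supplies one, with a constant that grows with $m$. Random measures lose a power of $k$, which leaves about $\log k$ dyadic heights of $f$ uncontrolled at each scale. We compensate by building the $k$-th measure from clusters of widely varying cardinality, each lying in a translate of a set $H_k$. The loss then occurs only where $f$ is concentrated on translates of $H_k$. The next theorem ensures that this happens for few $k$.

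\begin{theorem}\label{thm:sets}
Fix $\theta\in(\frac12,1)$. For large $B$ there are positive integers $Q,m_1,m_2$ with
\[
B^{\theta-o(1)}\le\log Q\le B^\theta,\qquad m_1\le B^{1-\theta+o(1)},\qquad m_2\le B^{o(1)},
\]
having the following property. Let $N\le e^B$ be a power of two, and let $N_1,\dots,N_{m_1}\ge2N$ be integers. Then there are sets of integers $H_{i,j}\subset[0,N_iQ)$, for $1\le i\le m_1$ and $1\le j\le m_2$, such that:
\begin{enumerate}
\item[(i)] $|H_{i,j}|=Q$, $|H_{i,j}+H_{i,j}|\le Q^{1.01}$, and distinct points of $H_{i,j}$ differ by at least $N_i/2$.
\item[(ii)] Suppose that a finite set $Y\subset\Z$ contains at most $\exp(-B^\theta)N$ of any $N$ consecutive integers. Then there are subsets $Y_{i,j}\subset Y$ with $|Y_{i,j}\cap(z+H_{i,j})|\le Q^{0.1}$ for all $z\in\Z$, such that each $y\in Y$ belongs to all but at most $m_1m_2/\log B$ of them.
\end{enumerate}
\end{theorem}

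The exponent $2$ comes from the bound for $m_1$. We shall need $m_1m_2$ to be smaller than $\log Q$, and this is possible for every $\theta>\frac12$.

Theorem~\ref{thm:sets} is a counterpart, for slices rather than projections, of the somewhere condensers of \cite{bkssw,zuck} and the linear ones of Li and Zhong \cite{lz}. Its proof borrows the following ideas:
the summation of local entropies \cite{hs};
the use of shifts of coordinates as expanders \cite{ds};
the monotonicity properties of discrete concave functions \cite{murota};
the folded Reed--Solomon argument of \cite{gr,guv};
the sampling of blocks \cite{nz};
and decorrelation by pinning \cite{rt}.
Everything needed is proved below. The truncation by height and the exceptional set of sums in \S\ref{sec:max} are taken from \cite{christ,uz}, and the deletion of close points from \cite{buc}.

\section{Analysis of maximal operators}\label{sec:max}

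This section deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:sets} and proves Proposition~\ref{prop:fail}.

\begin{notation}
A measure $\mu$ on $\Z$ acts by $\mu f(x)=\sum_n\mu(n)f(x+n)$, so that products of operators correspond to convolutions. $M_0$ is the uncentered Hardy--Littlewood maximal operator. Constants may depend on $\Phi$ and $\eps$.
\end{notation}

The supremum of a trigonometric polynomial of degree $d$ is comparable to its maximum over $Cd$ equally spaced points. Hoeffding's inequality therefore gives the following fact. If $\rho$ is the average of $R$ independent random measures on $[-d,d]$, each of total variation at most $1$, then
\begin{equation}\label{eq:hoeff}
\PP\big(\norm{\widehat\rho-\E\widehat\rho}_\infty>\delta\big)\le Cd\exp(-c\delta^2R).
\end{equation}

\subsection{Random clusters.}
We may suppose that $\eps<1$. After a modification on a bounded interval, $\Phi$ is convex and strictly increasing on $[0,\infty)$ with $\Phi(0)=0$. Hence $\Phi(\lambda t)\ge\lambda\Phi(t)$ for $\lambda\ge1$.

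Let $K$ be a large power of two and let $K\le k<2K$. By \eqref{eq:hyp},
\[
\Phi(2^{k+1})\le\exp(CK^{1-\eps})\Phi(2^k),\qquad \log\Phi(2^{k+2})\le CK^{2-\eps}.
\]
Apply Theorem~\ref{thm:sets} with $B=K^{2-\eps/2}$ and $B^\theta=K^{1-\eps/8}$, and put $m=m_1m_2$. Then $m\le K^{1-3\eps/8+o(1)}$, so that
\begin{equation}\label{eq:param}
m\log K\le\log Q,\qquad K^{1/2}\le\log Q=o(K).
\end{equation}
Divide $[K,2K)$ into \emph{runs} of $m$ consecutive integers, the last possibly incomplete. For the run beginning at $k_0$ take
\[
N_i=\big\lceil2^{-K/4}\Phi(2^{k_0+(i-1)m_2})\big\rceil,
\]
and let $N$ be the largest power of two not exceeding $N_1/2$. For $k=k_0+(i-1)m_2+j-1$ in this run set $H_k=H_{i,j}$. Since $m_2K^{1-\eps}=o(K)$,
\begin{equation}\label{eq:Hk}
H_k\subset[0,2^{-K/5}\Phi(2^k)],\qquad |h-h'|\ge2^{-K/3}\Phi(2^k)\ \text{ for distinct }h,h'\in H_k.
\end{equation}

Let $\kappa_k$ be the uniform probability measure on $H_k$. Let $\sigma_k$ be the law of $\lfloor\Phi(t)\rfloor$ for $t$ uniform in $[2^k,2^{k+1})$. Convexity gives $\norm{\sigma_k}_\infty\le1/\Phi(2^k)$. It also shows that $\sigma_k$ has a nonincreasing majorant $\bar\sigma_k$ of mass $2$ on $[0,\infty)$, obtained by letting $t$ range over $[0,2^{k+1})$. By \eqref{eq:Hk}, $\sigma_k*\kappa_k(n)\le\bar\sigma_k(\lfloor n/2\rfloor)$. Therefore
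\begin{equation}\label{eq:HL}
\sigma_k\kappa_kf\le CM_0f\qquad(f\ge0).
\end{equation}

Let $w\asymp\log Q$ be the number of integers $i$ with $Q^{0.6}\le2^i\le Q^{0.8}$. For each such $i$ we form $R_i=\lceil2^{k-i}/w\rceil$ \emph{clusters of level $k$ and class $i$}. To form a cluster $u$, choose a \emph{label} $t_u$ uniformly in $[2^k,2^{k+1})$ and put $z_u=\lfloor\Phi(t_u)\rfloor$. Choose $S_u\subset H_k$ by retaining each element with probability $\pi_u=2^i/Q$. All choices are independent. The \emph{points} of the cluster are the elements of $z_u+S_u$, and they inherit its level and label. With sums over the clusters of level $k$, define
\[
\mu_k=2^{-k}\sum_u\one_{z_u+S_u},\qquad
\rho_{k,i}=R_i^{-1}\sum_{u\text{ of class }i}\delta_{z_u},\qquad
\rho_k=\sum_i\omega_i\rho_{k,i},
\]
where $\omega_i=2^{i-k}R_i\le2/w$. The sum $\omega=\sum_i\omega_i$ is $1+O(2^{-k/2})$. Put $\xi_u=\one_{S_u}-\pi_u\one_{H_k}$.

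For $t\in\mathcal T_k=\{2^k(1+jk^{-3}):0\le j\le k^3\}$, let $\mu_{k,t}$ and $\sigma_{k,t}$ be the parts of $\mu_k$ and $\sigma_k$ arising from labels less than $t$. Call a point of level $k$ \emph{crowded} if it lies within $d_k=k^{-5}2^{-k}\Phi(2^k)$ of a point of another cluster of level at most $k$.

\begin{lemma}\label{lem:random}
Almost surely the following hold for all large $k$.
\begin{enumerate}
\item[(a)] $|S_u|\le2\pi_uQ$ for every cluster $u$ of level $k$.
\item[(b)] If $u,u'$ have level $k$, if $n,n'\in H_k+H_k$, and if $(u,n)\ne(u',n')$, then
\[
\Big|\sum_{h\in H_k}\xi_u(n-h)\xi_{u'}(n'-h)\Big|\le\pi_u\pi_{u'}Q^{0.92}.
\]
\item[(c)] $\norm{\widehat{\rho_{k,i}}-\widehat{\sigma_k}}_\infty^2\le k^2/R_i$ for every class $i$.
\item[(d)] $\norm{\widehat{\mu_{k,t}}-\omega\widehat{\sigma_{k,t}}\widehat{\kappa_k}}_\infty\le2^{-k/4}$ for every $t\in\mathcal T_k$.
\item[(e)] At most $k^{-3}2^k$ points of level $k$ are crowded.
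\end{enumerate}
\end{lemma}

\begin{proof}
In each case the probability of failure is summable in $k$. For (a) use Chernoff's inequality and \eqref{eq:param}. For (c) and (d) use \eqref{eq:hoeff} with $\log d\le Ck^{2-\eps}$; in (d) each of the at most $2^k$ clusters contributes mass at most $Q2^{-k}$.

In (b) the summands have mean zero and are bounded by $1$. Their variances sum to at most $\pi_u\pi_{u'}Q$, a quantity which is at least $Q^{0.2}$. They are independent if $u\ne u'$. If $u=u'$, they fall into two independent families according to the parity of $\lfloor h/|n-n'|\rfloor$. By Bernstein's inequality each of the at most $4^kQ^4$ inequalities fails with probability at most $C\exp(-cQ^{0.04})$.

Finally, $d_k\ge1$ and $\norm{\sigma_k}_\infty\le1/\Phi(2^k)$. So the expected number of crowded points is at most $C4^kd_k/\Phi(2^k)=Ck^{-5}2^k$, and Markov's inequality gives (e).
\end{proof}

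Fix an outcome for which the lemma holds, and discard the finitely many exceptional levels.

\subsection{Two distributional inequalities.}
The first inequality replaces each cluster by its expectation, with no logarithmic loss.

\begin{lemma}\label{lem:fill}
For $f\ge0$,
\[
\big|\{|\mu_kf-\rho_k\kappa_kf|>1\}\big|\le C2^{-k}\norm f_2^2+k^{-2}\norm f_1.
\]
\end{lemma}

\begin{proof}
Put $g=\mu_kf-\rho_k\kappa_kf$. For $h\in H_k$,
\[
g(x+h)=2^{-k}\sum_u\sum_{n\in H_k+H_k}\xi_u(n-h)f(x+z_u+n).
\]
Square this and average over $h$. By (b), $\E_h\,g(x+h)^2\le F_0(x)+Q^{-0.08}F_1(x)^2$, where
\begin{align*}
F_0(x)&=4^{-k}\sum_u\sum_n\E_h\,\xi_u(n-h)^2f(x+z_u+n)^2,\\
F_1(x)&=2^{-k}\sum_u\pi_u\sum_{n\in H_k+H_k}f(x+z_u+n).
\end{align*}
By (a), $\norm{F_0}_1=4^{-k}\sum_u\norm{\xi_u}_2^2\norm f_2^2\le C2^{-k}\norm f_2^2$. Also $\norm{F_1}_1\le2Q^{0.01}\norm f_1$. Since $\min(1,y^2)\le y$ for $y\ge0$,
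\[
|\{|g|>1\}|=\sum_x\PP_h(|g(x+h)|>1)\le\norm{F_0}_1+Q^{-0.04}\norm{F_1}_1.\qedhere
\]
\end{proof}

The second exploits the variety of classes.

\begin{lemma}\label{lem:smear}
For $g\ge0$,
\[
\big|\{\rho_kg>2\sigma_kg+2\}\big|\le Ck^{-2}\norm g_1+C\frac{\log k}{\log Q}\norm{g\one_{\{g>2^kQ^{-0.85}\}}}_1.
\]
\end{lemma}

\begin{proof}
For each class $i$ write $g=g_i^-+g_i^0+g_i^+$, according as $g<2^{k-i}k^{-5}$, $2^{k-i}k^{-5}\le g\le2^{k-i}k^5$, or $g>2^{k-i}k^5$. The union of the supports of the functions $\rho_{k,i}g_i^+$ has cardinality at most
\[
\sum_iR_i2^{i-k}k^{-5}\norm g_1\le2k^{-5}\norm g_1.
\]
By (c),
\[
\norm{(\rho_{k,i}-\sigma_k)g_i^-}_2^2\le k^2R_i^{-1}2^{k-i}k^{-5}\norm g_1\le k^{-2}\norm g_1.
\]
Hence $\sum_i\omega_i\rho_{k,i}g_i^-\le2\sigma_kg+1$ outside a set of cardinality $Ck^{-2}\norm g_1$. At each point at most $C\log k$ of the $g_i^0$ are nonzero, and none is unless $g>2^kQ^{-0.85}$. Since $\omega_i\le2/w$, Markov's inequality applied to $\sum_i\omega_i\rho_{k,i}g_i^0$ completes the proof.
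\end{proof}

\subsection{The weak type inequality.}
We claim that
\begin{equation}\label{eq:weak}
\big|\{\sup_k\mu_kf>C\}\big|\le C\norm f_1\qquad(f\ge0).
\end{equation}
Let $\lambda(y)$ be the length of the longest dyadic interval containing $y$ on which $f$ has average greater than $1$, and $0$ if there is none. Let $f_k$ be the restriction of $f$ to the set where $f\le2^k$ and $\lambda<\Phi(2^{k+2})$. Put
\[
\mathcal E=\{M_0f>\tfrac12\}\cup\bigcup_k\big(\{f>2^k\}-\supp(\mu_k)\big).
\]
The support of $\mu_k$ lies in $[0,\Phi(2^{k+2})]$ and has $O(2^k)$ points. Therefore $|\mathcal E|\le C\norm f_1$, and $\mu_kf=\mu_kf_k$ off $\mathcal E$. Moreover $\sum_k2^{-k}\norm{f_k}_2^2\le2\norm f_1$. Apply Lemma~\ref{lem:fill} to $f_k$ and Lemma~\ref{lem:smear} to $g_k=\kappa_kf_k$, and use \eqref{eq:HL}. This reduces \eqref{eq:weak} to
\begin{equation}\label{eq:goal}
\sum_k\frac{\log k}{\log Q}\norm{g_k\one_{\{g_k>2^kQ^{-0.85}\}}}_1\le C\norm f_1,
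\end{equation}
where $Q$ depends on the range $[K,2K)$ containing $k$.

For the run beginning at $k_0$, consider
\[
Y=\{y:f(y)>2^{K/2},\ \lambda(y)<\Phi(2^{k_0})\}.
\]
Let $P$ be the least power of two with $P\ge\Phi(2^{k_0})$, so that $N\le P\le C2^{K/4}N$. A dyadic interval of length $P$ contains at most $2^{-K/2}P$ points of $Y$. Since $B^\theta=o(K)$, Theorem~\ref{thm:sets}(ii) applies. It provides subsets $Y_k\subset Y$, for $k$ in the run, with $\kappa_k\one_{Y_k}\le Q^{-0.9}$. Let $b_k$ be the restriction of $f_k$ to $\{f>2^k/Q\}\setminus Y_k$. Then $g_k\le2^{k+1}Q^{-0.9}+\kappa_kb_k$. So the norm in \eqref{eq:goal} is at most $2\norm{b_k}_1$.

Fix $y$ and $K$, and count the $k\in[K,2K)$ with $b_k(y)\ne0$. They satisfy $2^k/Q<f(y)\le2^k$, so they lie in at most $C(\log Q)/m$ runs, and $f(y)>2^{K/2}$. A run for which $y\in Y$ contributes at most $m/\log B$ of them. If $y\notin Y$, then
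\[
\Phi(2^{k-m+1})\le\lambda(y)<\Phi(2^{k+2}),
\]
and this is true of at most $m+1$ values of $k$ altogether. By \eqref{eq:param} the total count is at most $C\log Q/\log K$. It is zero unless $2^{K/2}<f(y)<2^{2K}$, which holds for at most two values of $K$. Summation over $y$ proves \eqref{eq:goal}.

\subsection{Proof of Theorem~\ref{thm:main}.}
Delete all crowded points, and let $(n_\nu)$ enumerate the remaining ones in increasing order.

By (d), evaluated at frequency zero, and by (e), the number of points with label less than $t$ is $t+O(t/\log^3t)$, both before and after the deletion. By \eqref{eq:Hk} and convexity, a point with label $t$ equals $\Phi(t')$ for some $t'=t+O(t^{9/10})$. Hence
\[
n_\nu=\Phi\big(\nu+O(\nu/\log^3\nu)\big),
\]
and \eqref{eq:hyp} gives $n_\nu\sim\Phi(\nu)$. The level $k$ of $n_\nu$ satisfies $2^k\asymp\nu$. Thus $Mf\le C\sup_k\mu_k|f|$, and \eqref{eq:weak} gives the weak type inequality.

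If $k$ is the larger of the levels of $n_\nu$ and $n_{\nu+1}$, then $n_{\nu+1}-n_\nu\ge d_k$, by the deletion or by \eqref{eq:Hk}. As $n_\nu\le\Phi(2^{k+2})\le2^{o(k)}\Phi(2^k)$, this is the asserted bound for the gaps.

By Calder\'on's transference principle \cite{calderon}, it suffices to prove pointwise convergence on a dense subspace of $L^1$. Invariant functions are trivial, so let $f=g-g\circ T$ with $g$ bounded. The sequence $\sigma_{k,t}(n)$ is unimodal in $n$, so
\[
\big|(1-e^{-2\pi i\vartheta})\widehat{\sigma_{k,t}}(\vartheta)\big|\le C/\Phi(2^k).
\]
By (d) and the spectral theorem, $\sum_n\mu_{k,t}(n)f\circ T^n$ has $L^2$ norm $O(2^{-k/4})$. These norms are summable over all $k$ and $t\in\mathcal T_k$. Consequently, for almost every $x$, the sum of $f(T^nx)$ over all points $n$ with label less than $t$ is $o(t)$ as $t\to\infty$ through $\bigcup_k\mathcal T_k$. If $t$ is the element of this set nearest to $\nu$, those points differ from $n_1,\dots,n_\nu$ in $o(\nu)$ terms. Since $f$ is bounded, its averages tend to zero.\qed

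\subsection{Proof of Proposition~\ref{prop:fail}.}
Fix $L$, let $s$ be a large integer, and put
\[
I_j=\{n_\nu:2js<\nu\le(2j+1)s\},\qquad 2\le j<2^{L+1}.
\]
By hypothesis $n_{2js}/n_{(2j-1)s}$ grows faster than any power of $s$. By separation, all gaps in $I_j\cup\{0\}$ then exceed $\sum_{i<j}\max I_i$. So the integers $-\sum_jy_j$, with $y_j\in I_j\cup\{0\}$, are distinct.

Let $Y$ consist of those for which, for each $1\le l\le L$, exactly $2^{l-1}$ of the $y_j$ with $2^l\le j<2^{l+1}$ are nonzero. Define $X_l$ in the same way, but with $2^{l-1}+1$ nonzero terms in the $l$-th group. The sets $X_l$ are disjoint, and $|X_l|\ge s|Y|/2$. If $x\in X_l$, then $x+n_\nu\in Y$ for more than $2^{l-1}$ indices $\nu\le2^{l+2}s$. Hence $M\one_Y>1/(8s)$ on at least $Ls|Y|/2$ points. The weak type constant is therefore at least $L/16$ for every $L$.\qed

\section{Construction of the sets $H_{i,j}$}

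The sets will be images of maps that are nearly homomorphisms. Throughout this section $B$ is large, groups are Abelian, and families are finite and may have repeated members. $\Ent$ denotes Shannon entropy and $\operatorname{KL}$ relative entropy, with natural logarithms.

\subsection{Slicers.}
The \emph{defect} of a map $\phi$ between groups is the number of values taken by $\phi(x+y)-\phi(x)-\phi(y)$. If $\phi$ and $\psi$ have defects $\Delta$ and $\Delta'$, then $\phi\circ\psi$ has defect at most $\Delta^2\Delta'$. So the defect of any composition is at most the product of the squares of the defects of its factors.

\begin{definition}
Let $\Lambda$ be a family of maps from a finite group $G'$ to a group $G$. We say that $\Lambda$ \emph{$(\beta,\eta)$-slices} a set $Y\subset G$ if there are subsets $Y_\phi\subset Y$, $\phi\in\Lambda$, such that each $y\in Y$ lies in all but a fraction $\eta$ of them, and
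\[
\PP_{x\in G'}\big(z+\phi(x)\in Y_\phi\big)\le\beta\qquad\text{for all }z\in G,\ \phi\in\Lambda.
\]
For finite $G$, we call $\Lambda$ an \emph{$(\alpha,\beta,\eta)$-slicer} if it $(\beta,\eta)$-slices every set of density at most $\alpha$.
\end{definition}

\begin{lemma}\label{lem:compose}
Suppose that $\Lambda$ $(\beta,\eta)$-slices $Y$ and that its members have defect at most $\Delta$. Let $\Lambda'$ be a $(\beta,\beta',\eta')$-slicer with values in $G'$. Then the family of all $\phi\circ\psi$, with $\phi\in\Lambda$ and $\psi\in\Lambda'$, $(2\Delta\beta',\eta+2\eta')$-slices $Y$.
\end{lemma}

\begin{proof}
Fix $\phi$. For $z\in G$ the set $X_z=\{x:z+\phi(x)\in Y_\phi\}$ has density at most $\beta$. Let $X_{z,\psi}$ be the subsets of it provided by $\Lambda'$. Put
\[
g_\psi(y)=\PP_x(x\in X_{y-\phi(x),\psi}),\qquad Y_{\phi\circ\psi}=\{g_\psi\ge\tfrac12\}\subset Y_\phi.
\]
If $y\in Y_\phi$, the average of $g_\psi(y)$ over $\psi$ is at least $1-\eta'$. So $y\in Y_{\phi\circ\psi}$ for all but a fraction $2\eta'$ of the $\psi$. Next substitute $x=v+\psi(u)$, and let $e$ range over the values of $\phi(v+v')-\phi(v)-\phi(v')$. This gives
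\[
\E_u\,g_\psi(z+\phi(\psi(u)))\le\sum_e\E_v\,\PP_u\big(v+\psi(u)\in X_{z-\phi(v)-e,\psi}\big)\le\Delta\beta'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:expand}
Let $G$ be finite, and let the members of $\Lambda$ have defect at most $\Delta$. Suppose that for every $Y\subset G$ of density at most $\alpha$ we have $|Y+\phi(G')|\ge R|Y|$ for all but a fraction $\eta$ of the $\phi\in\Lambda$. Then $\Lambda$ is an $(\alpha,\beta,\eta)$-slicer with
\[
\beta=(1+\log_2|G|)\,2^{|\Lambda|+1}\Delta^4/R.
\]
\end{lemma}

\begin{proof}
Put $\delta=2^{|\Lambda|+1}\Delta^4/R$ and $A_\phi(z)=\PP_x(z+\phi(x)\in Y)$. Call $y\in Y$ bad for $\phi$ if $y\in\{A_\phi>\delta\}+\phi(G')$. The set of points that are not bad satisfies the slice bound with $\delta$ in place of $\beta$.

With $e$ as above, $A_\phi(z)\le\sum_eA_\phi(z+\phi(v)+e)$ for every $v$. Applying this twice shows that $\{A_\phi>\delta\}+\phi(G')+\phi(G')$ is covered by $\Delta^2$ translates of $\{A_\phi>\delta/\Delta^2\}$. It therefore has at most $\Delta^4|Y|/\delta$ elements. By hypothesis, the points that are bad for every member of a given subfamily of density greater than $\eta$ number at most $\Delta^4|Y|/(\delta R)$. Summing over subfamilies, at most half of the points of $Y$ are bad for more than a fraction $\eta$ of the maps. Retain the other points, and repeat the argument on this exceptional subset. After at most $1+\log_2|G|$ rounds $Y$ is exhausted. Let $Y_\phi$ be the union, over the rounds, of the retained points that are not bad for $\phi$.
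\end{proof}

\subsection{Digits.}\label{sec:digits}
Let $N,s$ be positive integers and $p$ a prime. Put $\ell=\lceil\log N/(s\log p)\rceil$ and let $L\ge\ell$. An element $x$ of $\Gamma=(\Z/p^L)^s$ has base $p$ digits $x_{b,i}$, numbered so that $x_b=\sum_{i=1}^Lx_{b,i}p^{L-i}$. Define $\varpi:\Gamma\to\Z/N$ by
\[
\varpi(x)=\sum_{b=1}^sp^{(b-1)\ell}\lfloor x_b/p^{L-\ell}\rfloor.
\]
This map has defect at most $4^s$, and it depends only on the digits with $i\le\ell$. For $Y\subset\Z/N$, the densities of $Y$ and $Y^+=\varpi^{-1}(Y)$ agree to within a factor $2$.

For $a\in\{0,\dots,L\}^s$ and $1\le c<p$, let $\chi_{a,c}:\Z/p^L\to\Gamma$ be the homomorphism $x\mapsto(p^{a_b}c^bx)_{b=1}^s$. Let $U_{a,c}$ be its image, and put $\phi_{a,c}=\varpi\circ\chi_{a,c}$. Then $\phi_{a,c}$ has defect at most $4^s$, and for nonempty $Y$,
\begin{equation}\label{eq:lift}
\frac{|Y+\phi_{a,c}(\Z/p^L)|}{|Y|}\ge4^{-s-1}\frac{|Y^++U_{a,c}|}{|Y^+|}.
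\end{equation}

Given $a$, assign to the digit $(b,i)$ the \emph{time} $i+a_b$. Let $Z$ be uniformly distributed on a nonempty set $X\subset\Gamma$. For $1\le\tau\le L$, let $g_\tau$ be the conditional law of the digits of $Z$ of time $\tau$, given all digits of greater time. It is a random probability measure on $\F_p^{\{b:a_b<\tau\}}$. Let $\Pi_c$ be the operator that averages a function on this space along the lines with direction $(c^b)_b$.

\begin{lemma}\label{lem:chain}
With norms taken with respect to counting measure,
\[
\log\frac{|X+U_{a,c}|}{|X|}\ge\sum_{\tau=1}^L\E\big[-\log\norm{\Pi_c\sqrt{g_\tau}}_2^2\big],
\]
and every term is nonnegative.
\end{lemma}

\begin{proof}
Nonnegativity holds because $\Pi_c$ is an orthogonal projection. Let $U_\tau=\chi_{a,c}(p^{L-\tau}\Z/p^L)$, and regard cosets as random variables. The left side is at least
\[
\log|U_L|-\Ent(Z\mid Z+U_L)=\sum_{\tau>\min a_b}\big[\log p-\Ent(Z+U_{\tau-1}\mid Z+U_\tau)\big].
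\]
The terms of the lemma with $\tau\le\min a_b$ vanish. For larger $\tau$, the coset $Z+U_\tau$ determines the digits of time greater than $\tau$. It also determines the line containing the vector of digits of time $\tau$. Together with that vector it determines $Z+U_{\tau-1}$. So the entropy on the right is at most the expected conditional entropy of $g_\tau$ given the line.

A probability vector $q$ has entropy at most $2\log\sum\sqrt q$. If $m_l$ is the $g_\tau$-mass of the line $l$, the bracket is therefore at least the expectation of
\[
-\sum_lm_l\log\frac{(\sum_{x\in l}\sqrt{g_\tau(x)})^2}{p\,m_l}\ge-\log\norm{\Pi_c\sqrt{g_\tau}}_2^2,
\]
where the last step is Jensen's inequality.
\end{proof}

\subsection{Families of shifts.}
Put $\Omega=\exp((\log B)^{3/4})$ and $\eta(s)=1/\min(s,\log B)$.

\begin{lemma}\label{lem:shifts}
Let $16\le s\le B$, $2\le D\le B$ and $V=\lceil sD\rceil$. There are a number $1\le A\le\min(s^{1/4},\Omega)$ and a family $\cV$ of at most $\Omega^5$ vectors in $\{0,\dots,V\}^s$ with the following property. If $P\subset\{1,\dots,s\}\times\Z$ has at most $D$ elements, and $\cV'\subset\cV$ has density at least $4\eta(s)$, then
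\[
\E_{v\in\cV'}\big|\{i+v_b:(b,i)\in P\}\big|\ge|P|/A.
\]
\end{lemma}

\begin{proof}
Suppose first that $s\le\Omega$. Choose $Cs^4\log B$ vectors independently and uniformly. By \eqref{eq:hoeff} we may arrange that, for all $b\ne b'$, the Fourier transform of the empirical law of $v_b-v_{b'}$ is within $s^{-2}$ of its expectation. Let $P_b=\{i:(b,i)\in P\}$. By Plancherel's theorem, the average over $\cV$ of the number of pairs in $P$ with the same image is at most
\[
\sum_{b<b'}\Big(V^{-1}|P_b||P_{b'}|+s^{-2}\sqrt{|P_b||P_{b'}|}\Big)\le|P|/s.
\]
The average over $\cV'$ is thus at most $|P|/4$, and $A=2$ suffices.

Now let $s>\Omega$. Here we follow \cite{gr,guv}. Take a prime $q\asymp\exp(\sqrt{\log B})$, a generator $\zeta$ of $\F_q^\times$, and the least $r$ with $q^r\ge D$. Then $q^r\le V$. Identify each nonnegative integer with the polynomial over $\F_q$ whose coefficients are its base $q$ digits. For $0\le i<q^r$ put
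\[
f_{b,i}(X)=i(X)+X^rb(X).
\]
These polynomials are distinct, and their degrees are at most some $d=O(\sqrt{\log B})$. For $y\in\F_q^\times$, let $v_b^y\in[0,q^r)$ be the polynomial of degree less than $r$ that agrees with $X^rb(X)$ at $y,\zeta y,\dots,\zeta^{r-1}y$. Let $\cV=(v^y)_y$.

Suppose that $P\subset\{1,\dots,s\}\times[0,q^r)$ and $q^\rho\le|P|<q^{\rho+1}$, so that $\rho\le r$. Put $h=\lfloor q/\log^3B\rfloor$. We claim that for all but $drh$ values of $y$, the vectors $(f_{b,i}(\zeta^jy))_{0\le j<\rho}$ with $(b,i)\in P$ take at least $h^\rho/q$ values. This is trivial if $\rho=0$. Otherwise, for all the exceptional $y$ together there are fewer than $h^\rho$ such vectors. Some nonzero polynomial $R$ in $\rho$ variables, of degree less than $h$ in each, vanishes at all of them. If there were more than $drh$ exceptional $y$, then
\[
R\big(f(X),f(\zeta X),\dots,f(\zeta^{\rho-1}X)\big)=0
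\]
identically, for each $f=f_{b,i}$ with $(b,i)\in P$. In the field $\F_q[X]/(X^{q-1}-\zeta)$ we have $f(\zeta X)=f^q$. So the nonzero polynomial $R(W,W^q,\dots,W^{q^{\rho-1}})$, of degree less than $q^\rho$, would have $|P|$ roots. This proves the claim.

The vector above is determined by the polynomial $i(X)+v_b^y(X)$, hence by the integer $i+v_b^y$ and $r$ carries. Therefore, for all but a fraction $O(\log^{-2}B)$ of the $y$, the image of $P$ has at least $2^{-r}(h/q)^rq^{-2}|P|$ elements. For general $P$, cut $\Z$ into intervals of length $q^r$. Each integer lies in the images of at most two pieces. So we may take $A=2^{r+2}(q/h)^rq^2\le\Omega^{1/4}$.
\end{proof}

\subsection{Reduction of the domain.}
The next lemma divides $\log N$ by about $s$, using little more than $s$ maps. This economy is what yields the exponent $2$.

\begin{lemma}\label{lem:reduce}
There is an absolute constant $s_0$ with the following property. Let $s\ge s_0$, $\log N\le B$ and $B^{1/2}\le D\le s^{-7}\log N$. Let $A$ be as in Lemma~\ref{lem:shifts}. Then there is an
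\[
\big(e^{-D},\,e^{-D/(150A)},\,5\eta(s)\big)\text{-slicer}
\]
consisting of at most $s\Omega^7$ maps $\Z/N'\to\Z/N$ of defect at most $4^s$, where
\[
2s^{-1}\log N\le\log N'\le3s^{-1}\log N.
\]
\end{lemma}

\begin{proof}
Use \S\ref{sec:digits} with $p=2$, $c=1$, $L=2\ell$ and $N'=2^L$. Take $V,\cV$ from Lemma~\ref{lem:shifts}, write $\eta=\eta(s)$, and put
\[
a^j=(V+1)j\cdot(1,2,\dots,s),\qquad j_0=\lceil600sA/\eta\rceil\le s^3.
\]
Our maps are the $\phi_{a^j+v,1}$ with $1\le j\le j_0$ and $v\in\cV$. There are at most $s\Omega^7$ of them, and all the shifts are at most $3s^5D\le\ell$.

We shall show that if $Y$ has density in $(e^{-D},2e^{-D}]$, then
\begin{equation}\label{eq:want}
|Y^++U_{a^j+v,1}|\ge e^{D/(100A)}|Y^+|
\end{equation}
for all but a fraction $5\eta$ of the pairs $(j,v)$. This suffices. Indeed, a nonempty set $Y_0$ of density at most $e^{-D}$ can be enlarged to such a $Y$ by adjoining translates one at a time, each at least half new. Then
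\[
|Y_0+S|/|Y_0|\ge\tfrac12|Y+S|/|Y|\qquad\text{for every }S.
\]
Now \eqref{eq:lift} and Lemma~\ref{lem:expand} apply. They lose $O(s\Omega^7)=o(D/A)$ in the exponent, because $s\le B^{1/14}$.

Let $Z$ be uniform on $Y^+$, whose density we write as $e^{-D^*}$; thus $|D^*-D|\le2$. The digits with $i>\ell$ are uniform and independent of the others. We ignore them in Steps 1 and 2.

\smallskip
\emph{Step 1. For most $j$, digits of nearby times are nearly independent.}
For a set $I$ of digits put $F(I)=|I|\log2-\Ent(Z_I)$. This set function is nondecreasing and supermodular, and it ranges from $0$ to $D^*$. For $a\in\Z^s$ and $S\subset\{1,\dots,s\}$ put $I(a,\tau)=\{(b,i):i+a_b>\tau\}$ and
\[
y_S(a)=\sum_{\tau\in\Z}\big[F(I(a+\one_S,\tau))-F(I(a,\tau))\big]\ge0.
\]
This is unchanged when a constant is added to all coordinates of $a$. It equals $D^*$ when $S=\{1,\dots,s\}$, and
\begin{equation}\label{eq:add}
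y_{S\cup S'}(a)=y_S(a)+y_{S'}(a+\one_S)\qquad(S\cap S'=\emptyset).
\end{equation}
By supermodularity $y_S(a)$ is nondecreasing in $a_b$ for $b\notin S$. Since $y_S(a)=D^*-y_{S^c}(a+\one_S)$, it is nonincreasing in $a_b$ for $b\in S$. Hence
\begin{equation}\label{eq:mono}
y_S(a+a')\le y_S(a)\quad\text{if }a'_b\ge a'_{b'}\text{ for all }b\in S,\ b'\notin S.
\end{equation}

Write $y_b$ for $y_{\{b,\dots,s\}}$, with $y_{s+1}=0$, and let $e_b$ be the $b$-th unit vector. Put
\[
\mathcal R_j=D^*-\sum_by_{\{b\}}(a^j+Ve_b).
\]
By \eqref{eq:add} and \eqref{eq:mono},
\begin{align*}
y_{\{b\}}(a^j+Ve_b)&=y_b(a^j+Ve_b)-y_{b+1}(a^j+(V+1)e_b)\\
&\ge y_b(a^{j+1})-y_{b+1}(a^{j-1}).
\end{align*}
Since $D^*=\sum_b[y_b(a^j)-y_{b+1}(a^j)]$, it follows that
\[
\mathcal R_j\le\sum_b\big[y_b(a^j)-y_b(a^{j+1})\big]+\sum_b\big[y_{b+1}(a^{j-1})-y_{b+1}(a^j)\big].
\]
The right side telescopes in $j$, and therefore $\sum_{j\le j_0}\mathcal R_j\le2sD^*\le3sD$.

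To interpret $\mathcal R_j$, let $\pi_{b,i}$ be the conditional law of $Z_{b,i}$ given the digits $(b,i')$ with $i'>i$ and the digits $(b',i')$ with
\[
b'\ne b,\qquad i'+a^j_{b'}>i+a^j_b+V.
\]
Take it to be uniform when the condition has probability zero. Then $y_{\{b\}}(a^j+Ve_b)=\sum_i[\log2-\E\,\Ent(\pi_{b,i})]$. For the shifts $a^j$, and also for all shifts $a^j+v$ with $v\in\cV$, the law $\pi_{b,i}$ depends only on digits of greater time than $(b,i)$. Hence $\pi(z)=\prod\pi_{b,i}(z_{b,i})$ is a probability distribution. If $P_Z$ is the law of $Z$, then
\[
\mathcal R_j=\operatorname{KL}(P_Z\|\pi)\ge0.
\]
Consequently $\mathcal R_j\le D/(200A)$ for all but a fraction $\eta$ of the $j$. Fix such a $j$.

\smallskip
\emph{Step 2. The laws $\pi_{b,i}$ are substantially biased.}
Put $h_{b,i}=1-2\sqrt{\pi_{b,i}(0)\pi_{b,i}(1)}\in[0,1]$ and $h=\sum h_{b,i}$. Then $2(\pi_{b,i}(0)^2+\pi_{b,i}(1)^2)\le e^{2h_{b,i}}$. Summing out the digits in order of increasing time gives
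\[
\sum_z2^{s\ell}\pi(z)^2e^{-2h(z)}\le1.
\]
Since $P_Z=2^{-s\ell}e^{D^*}$ on its support, this implies $\E[(\pi/P_Z)^2e^{D^*-2h}]\le1$. Also
\[
\E\log_+(P_Z/\pi)\le\mathcal R_j+\E(\pi/P_Z)\le\mathcal R_j+1.
\]
Two applications of Markov's inequality show that, with probability at least $\frac12$,
\begin{equation}\label{eq:bias}
h(Z)\ge D^*/2-4\mathcal R_j-5\ge\lceil D/4\rceil.
\end{equation}

\smallskip
\emph{Step 3. The biases are spread over many times.}
Let $a=a^j+v$. For $i>\ell$ let $\pi_{b,i}$ be uniform and $h_{b,i}=0$. Let $\pi_\tau$ be the product of the $\pi_{b,i}$ of time $\tau$, and let $h_\tau$ be the sum of the corresponding $h_{b,i}$. By the chain rule,
\[
\sum_{\tau\le L}\E\operatorname{KL}(g_\tau\|\pi_\tau)=\mathcal R_j.
\]
Denote by a bar the operation of flipping all digits of time $\tau$. Then
\begin{gather*}
-\log\norm{\Pi_1\sqrt{g_\tau}}_2^2\ge1-\norm{\Pi_1\sqrt{g_\tau}}_2^2=\tfrac14\norm{\sqrt{g_\tau}-\sqrt{\bar g_\tau}}_2^2,\\
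\norm{\sqrt{\pi_\tau}-\sqrt{\bar\pi_\tau}}_2^2=2\Big(1-\prod_{i+a_b=\tau}(1-h_{b,i})\Big)\ge\min(1,h_\tau).
\end{gather*}
Moreover $\norm{\sqrt{g_\tau}-\sqrt{\pi_\tau}}_2^2\le\operatorname{KL}(g_\tau\|\pi_\tau)$. The triangle inequality and Lemma~\ref{lem:chain} now give
\begin{equation}\label{eq:gain}
\log\frac{|Y^++U_{a,1}|}{|Y^+|}\ge\frac18\,\E\sum_\tau\min(1,h_\tau)-\mathcal R_j.
\end{equation}

The array $(h_{b,i})$ does not depend on $v$. When \eqref{eq:bias} holds, it dominates a convex combination of indicator functions of sets with $\lceil D/4\rceil$ elements. The sum in \eqref{eq:gain} is a concave nondecreasing function of the array. For the indicator function of a set, it counts the distinct times of the elements. By Lemma~\ref{lem:shifts}, the average of the right side of \eqref{eq:gain} over any $\cV'$ of density at least $4\eta$ is therefore at least
\[
\frac{D}{64A}-\frac{D}{200A}>\frac D{100A}.
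\]
So \eqref{eq:want} fails for less than a fraction $4\eta$ of the $v$.
\end{proof}

\subsection{Very thin slices.}
Iteration of Lemma~\ref{lem:reduce} yields slices whose density is a small power of the size of the domain. The next lemma raises this power above $0.9$. It is wasteful, but will be used only once. Put
\[
J=\lceil2\log\log B\rceil,\qquad\gamma=J^{-2}.
\]

\begin{lemma}\label{lem:thin}
Let $B^{1/2}\le\log N\le B$. There are an integer $Q$ with $\log Q\asymp e^{-2J^2}\log N$, and an $(N^{-\gamma},Q^{-0.93},e^{-J^2})$-slicer consisting of $B^{o(1)}$ maps $\Z/Q\to\Z/N$ of defect at most $\exp(B^{o(1)})$.
\end{lemma}

\begin{proof}
Use \S\ref{sec:digits} with $s=\lceil e^{2J^2}\rceil$, a prime $p\asymp e^{J^8}$, $L=100\ell$ and $Q=p^L$. Put $r=J^6$. By \eqref{eq:hoeff} there is a family $\mathcal A$ of $O(\gamma^{-4}\log B)$ integers in $[0,99\ell]$ whose empirical law has Fourier transform within $\gamma^2$ of that of the uniform law.

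Choose $b_1,\dots,b_r\in\{1,\dots,s\}$, $\alpha_1,\dots,\alpha_r\in\mathcal A$ and $1\le c<p$, independently and uniformly. If the $b_i$ are distinct, let $\cK$ be the set they form, and put $a_{b_i}=\alpha_i$ and $a_b=L$ for $b\notin\cK$. Otherwise put $a_b=L$ for all $b$. The resulting family of maps $\phi_{a,c}$ has $\exp(O(J^8))=B^{o(1)}$ members. By \eqref{eq:lift} and Lemma~\ref{lem:expand}, it suffices to show the following. If $Y$ is nonempty and has density at most $N^{-\gamma}$, then
\begin{equation}\label{eq:94}
|Y^++U_{a,c}|\ge p^{94\ell}|Y^+|
\end{equation}
with probability at least $1-e^{-J^2}$.

Let $Z$ be uniform on $Y^+$, and let $\bar Z_b$ be the block of digits $(Z_{b,i})_{i\le\ell}$. Then $\Ent(\bar Z)\le(1-0.9\gamma)s\ell\log p$.

\smallskip
\emph{Step 1. Choice of the blocks.}
For $S\subset\{1,\dots,s\}$ put $d(b|S)=0$ if $b\in S$, and otherwise
\[
d(b|S)=1-\frac{\Ent(\bar Z_b\mid\bar Z_{b'}:b'\notin S\cup\{b\})}{\ell\log p}.
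\]
This lies in $[0,1]$ and is nonincreasing in $S$. By the chain rule, the conditional entropies above sum to at most $\Ent(\bar Z)$. So the average of $d(b|S)$ over $b$ is at least $\gamma/2$ whenever $|S|\le\gamma s/3$.

Let $S_j$ be the set formed by $j$ further independent uniform indices, and let $\delta_j=\E\,d(b_1|S_j)$. This sequence is nonincreasing, so $\delta_j-\delta_{j+r}\le3r/(\gamma s)$ for some $j\le\gamma s/3$. For this $j$, Chernoff's inequality gives $\sum_id(b_i|S_j)\ge\gamma r/4$ with probability at least $1-e^{-\gamma r/16}$. The quantity
\[
\sum_i\big[d(b_i|S_j)-d(b_i|S_j\cup\{b_{i'}:i'\ne i\})\big]
\]
is nonnegative and has mean at most $3r^2/(\gamma s)$. Hence, outside an event of probability $O(J^{14}e^{-2J^2})$, the $b_i$ are distinct and
\begin{equation}\label{eq:blocks}
\sum_{b\in\cK}\Big[\ell-\frac{\Ent(\bar Z_b\mid\bar Z_{\cK^c})}{\log p}\Big]=\ell\sum_{b\in\cK}d(b|\cK\setminus\{b\})\ge\frac{\gamma r\ell}5.
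\end{equation}
Fix such $b_1,\dots,b_r$.

\smallskip
\emph{Step 2. Passage to a subset.}
For $b\in\cK$ and $i\le\ell$, let $q_{b,i}(z)$ be the conditional probability that $Z_{b,i}=z_{b,i}$, given that $\bar Z_{\cK^c}$ and the digits $(b,i')$, $i<i'\le\ell$, agree with those of $z$. The left side of \eqref{eq:blocks} is $\E\sum\log_p(p\,q_{b,i}(Z))$, a sum of $r\ell$ terms each at most $1$. Put
\[
P(z)=\{(b,i):q_{b,i}(z)\ge p^{-1+\gamma/10}\}.
\]
Then $\E|P(Z)|\ge\gamma r\ell/10$, so $|P(Z)|\ge\gamma r\ell/20$ with probability at least $\gamma/20$. Hence there is a set $P$ with $|P|\ge\gamma r\ell/20$ such that $X=\{z\in Y^+:P(z)=P\}$ satisfies
\[
|X|\ge\tfrac\gamma{20}2^{-r\ell}|Y^+|\ge p^{-\ell}|Y^+|.
\]
Let $\tau\le L$. Once the digits of time greater than $\tau$ are fixed, a digit in $P$ of time $\tau$ takes at most $p^{1-\gamma/10}$ values on $X$. Call $\tau$ \emph{rich} if at least $10/\gamma$ digits in $P$ have time $\tau$. For rich $\tau$, the law $g_\tau$ associated with $X$ is supported on a set of density at most $1/p$.

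\smallskip
\emph{Step 3. Choice of the shifts.}
The number of digits in $P$ of time $\tau$ is a sum of $r$ independent indicator variables. If the $\alpha_i$ were uniform in $[0,99\ell]$, its mean would be $|P|/(99\ell+1)\ge\gamma r/2000$ for $\ell\le\tau\le99\ell$. By Plancherel's theorem, the squares of the differences between these means and the true ones sum to at most $\gamma^4r^2\ell$. So the true mean is at least $\gamma r/4000=J^4/4000$ for at least $97\ell$ values of $\tau\le L$. By the inequalities of Chernoff and Markov, at least $96\ell$ times are rich, outside an event of probability $O(e^{-J^3})$. Fix such shifts.

\smallskip
\emph{Step 4. Choice of $c$.}
A nonzero frequency is orthogonal to $(c^b)_b$ for at most $s$ values of $c$. Let $\cC$ be any set of at least $p^{0.995}$ values of $c$. For rich $\tau$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\E_{c\in\cC}\norm{\Pi_c\sqrt{g_\tau}}_2^2\le p^{-1}+s/|\cC|\le p^{-0.99}.
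\]
By Lemma~\ref{lem:chain} and Jensen's inequality, some $c\in\cC$ satisfies $|X+U_{a,c}|\ge p^{95\ell}|X|$, and hence \eqref{eq:94}. So \eqref{eq:94} fails for fewer than $p^{0.995}$ values of $c$. The three exceptional probabilities sum to less than $e^{-J^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sets}.}
We first iterate Lemma~\ref{lem:reduce}, then reduce the exceptional fraction, and finally apply Lemma~\ref{lem:thin}.

\smallskip
\emph{Iteration.}
Let $G_0$ be cyclic, of order the largest power of two not exceeding $e^B$, and let $D_0=B^\theta$. Given $G_j$ and $D_j$, put $\lambda_j=(\log|G_j|)/D_j$. If $\lambda_j\ge s_0^7$, apply Lemma~\ref{lem:reduce} with $N=|G_j|$, $D=D_j$ and $s=s_j=\lfloor\lambda_j^{1/7}\rfloor$. Let $G_{j+1}$ be the domain of the resulting slicer, and put $D_{j+1}=D_j/(200A)$. If $s_0$ is large, then
\[
1\le\lambda_{j+1}\le600s_j^{-3/4}\lambda_j\le\lambda_j^{14/15}.
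\]
So the process stops after $r=O(\log\log B)$ steps. At every step $D_j\ge D_0(200\Omega)^{-r}=B^{\theta-o(1)}$, so the lemma does apply. At the end,
\[
D_r\le\log|G_r|\le s_0^7D_r,\qquad\prod_{j<r}s_j\le\frac{3^r\log|G_0|}{\log|G_r|}\le B^{1-\theta+o(1)}.
\]
All compositions of the maps obtained have defect at most $\exp(B^{1/7+o(1)})$. The losses in Lemma~\ref{lem:compose} are therefore absorbed by the change from $150$ to $200$. The numbers $s_j$, read backwards, grow doubly exponentially from at least $s_0$, so that $10\sum_j\eta(s_j)\le\frac12$ if $s_0$ is large. Thus the compositions form an $(e^{-D_0},e^{-D_r},\frac12)$-slicer $\Lambda_0$ of maps $G_r\to G_0$, and
\[
|\Lambda_0|\le\prod_{j<r}s_j\Omega^7\le B^{1-\theta+o(1)}.
\]

\smallskip
\emph{Reduction of the exceptional fraction.}
Choose $m_1=2^{J+3}|\Lambda_0|$ random $J$-tuples of members of $\Lambda_0$. By Chernoff's inequality and a union bound over subfamilies, we may arrange that no subfamily of density at most $\frac12$ contains all the entries of more than $16|\Lambda_0|$ of these tuples.

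Let $G'$ be cyclic of order $|G_r|^J$. Let $x_1,\dots,x_J\in G_r$ be the base $|G_r|$ digits of $x\in G'$. To a tuple $(\psi_1,\dots,\psi_J)$ associate the map $\phi(x)=\sum_i\psi_i(x_i)$, and for a given $Y$ put $Y_\phi=\bigcup_iY_{\psi_i}$. This produces an $(e^{-D_0},Je^{-D_r},2^{1-J})$-slicer $\phi_1,\dots,\phi_{m_1}$ of maps $G'\to G_0$. Their defects are still at most $\exp(B^{1/7+o(1)})$.

\smallskip
\emph{Conclusion.}
Lemma~\ref{lem:thin} applies to $G'$ and provides $Q$ and maps $\chi_1,\dots,\chi_{m_2}:\Z/Q\to G'$. The numbers $Q,m_1,m_2$ have the sizes asserted in the theorem. Both $\log Q$ and $\gamma\log|G'|$ are $o(D_r)$, and therefore
\begin{equation}\label{eq:room}
4Je^{-D_r}\le|G'|^{-\gamma}/Q.
\end{equation}
The maps $x\mapsto(\chi_j(x),x)$ form a $(|G'|^{-\gamma}/Q,Q^{-0.93},e^{-J^2})$-slicer with values in $G'\times\Z/Q$. To see this, project a given set to $G'$, which multiplies its density by at most $Q$, and pull back the subsets provided by Lemma~\ref{lem:thin}.

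Now let $N$, $N_i$ and $Y$ be as in the theorem. Since $N$ divides $|G_0|$, the map $x\mapsto[x]_N$ from $G_0$ to $\Z$ is well defined. It has defect at most $2$, and by itself it $(e^{-D_0},0)$-slices $Y$. By Lemma~\ref{lem:compose}, the maps $x\mapsto[\phi_i(x)]_N$ $(4Je^{-D_r},2^{2-J})$-slice $Y$. The slice bound is uniform over translations, so the same subsets serve for the maps
\[
G'\times\Z/Q\ni(x,t)\mapsto[\phi_i(x)]_N+N_i[t]_Q.
\]
Apply Lemma~\ref{lem:compose} once more, using \eqref{eq:room}. The maps
\[
\psi_{i,j}(x)=[\phi_i(\chi_j(x))]_N+N_i[x]_Q,\qquad x\in\Z/Q,
\]
have defect at most $\exp(B^{1/6})$, and they $(Q^{-0.9},1/\log B)$-slice $Y$. Here we used $\log Q\ge B^{1/2}$ and $2^{2-J}+2e^{-J^2}\le1/\log B$.

Let $H_{i,j}$ be the image of $\psi_{i,j}$; it does not depend on $Y$. It lies in $[0,N_iQ)$, and distinct values of $x$ give points at distance at least $N_i-N\ge N_i/2$. The defect bound gives $|H_{i,j}+H_{i,j}|\le Q\exp(B^{1/6})\le Q^{1.01}$. This proves (i), and the slicing property is (ii).\qed

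\begin{thebibliography}{99}

\bibitem{bkssw}
B.~Barak, G.~Kindler, R.~Shaltiel, B.~Sudakov and A.~Wigderson,
{\em Simulating independence: new constructions of condensers, Ramsey graphs, dispersers, and extractors},
J. ACM 57 (2010), no. 4.

\bibitem{bl}
A.~Bellow and V.~Losert,
{\em On sequences of density zero in ergodic theory},
Contemp. Math. 26 (1984), 49--60.

\bibitem{bourgain1}
J.~Bourgain,
{\em On the maximal ergodic theorem for certain subsets of the integers},
Israel J. Math. 61 (1988), 39--72.

\bibitem{bourgain2}
\bysame,
{\em Pointwise ergodic theorems for arithmetic sets},
Publ. Math. IH\'ES 69 (1989), 5--45.

\bibitem{buc}
Z.~Buczolich,
{\em Universally $L^1$ good sequences with gaps tending to infinity},
Acta Math. Hungar. 117 (2007), 91--140.

\bibitem{bm}
Z.~Buczolich and R.~D.~Mauldin,
{\em Divergent square averages},
Ann. of Math. (2) 171 (2010), 1479--1530.

\bibitem{bck}
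W.~Burstein, L.~Catani and B.~Krause,
{\em Pointwise convergence of random ergodic averages at the $L^1$ endpoint},
arXiv:2610.04106.

\bibitem{calderon}
A.~P.~Calder\'on,
{\em Ergodic theory and translation-invariant operators},
Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem{christ}
M.~Christ,
{\em A weak type $(1,1)$ inequality for maximal averages over certain sparse sequences},
arXiv:1108.5664.

\bibitem{dmw}
L.~Daskalakis, M.~Mirek and M.~Wierdl,
{\em Pointwise ergodic theorems along sequences of intermediate growth},
arXiv:2609.13626.

\bibitem{ds}
Z.~Dvir and A.~Shpilka,
{\em Towards dimension expanders over finite fields},
Combinatorica 31 (2011), 305--320.

\bibitem{gr}
V.~Guruswami and A.~Rudra,
{\em Explicit codes achieving list decoding capacity: error-correction with optimal redundancy},
IEEE Trans. Inform. Theory 54 (2008), 135--150.

\bibitem{guv}
V.~Guruswami, C.~Umans and S.~Vadhan,
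{\em Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes},
J. ACM 56 (2009), no. 4.

\bibitem{hs}
M.~Hochman and P.~Shmerkin,
{\em Local entropy averages and projections of fractal measures},
Ann. of Math. (2) 175 (2012), 1001--1059.

\bibitem{ks}
B.~Krause and Y.-C.~Sun,
{\em Quantitative convergence for sparse ergodic averages in $L^1$},
arXiv:2504.12510.

\bibitem{lav}
P.~LaVictoire,
{\em An $L^1$ ergodic theorem for sparse random subsequences},
Math. Res. Lett. 16 (2009), 849--859.

\bibitem{lpr}
P.~LaVictoire, A.~Parrish and J.~Rosenblatt,
{\em Multivariable averaging on sparse sets},
arXiv:1206.4381.

\bibitem{lz}
X.~Li and Y.~Zhong,
{\em Explicit directional affine extractors and improved hardness for linear branching programs},
arXiv:2304.11495.

\bibitem{murota}
K.~Murota,
{\em Discrete Convex Analysis},
SIAM, 2003.

\bibitem{nz}
N.~Nisan and D.~Zuckerman,
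{\em Randomness is linear in space},
J. Comput. System Sci. 52 (1996), 43--52.

\bibitem{rt}
P.~Raghavendra and N.~Tan,
{\em Approximating CSPs with global cardinality constraints using SDP hierarchies},
Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 2012.

\bibitem{uz}
R.~Urban and J.~Zienkiewicz,
{\em Weak type $(1,1)$ estimates for a class of discrete rough maximal functions},
Math. Res. Lett. 14 (2007), 227--237.

\bibitem{zuck}
D.~Zuckerman,
{\em Linear degree extractors and the inapproximability of max clique and chromatic number},
Theory Comput. 3 (2007), 103--128.

\end{thebibliography}
\end{document}
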